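\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage[margin=2.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{tikz-cd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremintro}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{setting}[theorem]{Setting}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ol}{\overline}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Pmot}{\mathcal{P}^{\mathrm{mot}}}
\newcommand{\Ptop}{\mathcal{P}^{\mathrm{top}}}
\newcommand{\Zmot}{Z_{\mathrm{mot}}}
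\newcommand{\Ztop}{Z_{\mathrm{top}}}
\DeclareMathOperator{\Ram}{Ram}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Var}{Var}

\title[Poles of zeta functions under finite morphisms]{A short proof of the inclusion of poles under finite morphisms of normal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Le\'on-Cardenal, Mart\'{\i}n-Morales, Veys and Viu-Sos showed that, under a finite morphism of normal surface germs, each pole of the motivic zeta function of the target is also a pole on the source, and that the double poles on both sides agree. We give a short self-contained proof that uses only ordinary resolutions. It comes down to a degree count for a polynomial in one variable and to the linear independence of the functions $(t^\alpha+1)/(t^\alpha-1)$. The same set-up yields their equality of poles for quotient maps $\CC^2\to\CC^2/G$, without assuming that the finite group $G$ is abelian.
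\end{abstract}

\maketitle

\section*{Introduction}

The poles of motivic and topological zeta functions are delicate invariants of a singularity: a resolution supplies a list of candidates, and many of these cancel. Both functions are due to Denef and Loeser~\cite{DL92,DL98}. They were later studied on normal surfaces~\cite{Veys99,RV03} and in the presence of a differential form~\cite{Veys07,NV12}. Their behavior under finite morphisms is the subject of the recent work~\cite{LMVV}.

We need a little notation. Consider two $\QQ$-Weil divisors $D$ and $W$ on a normal complex algebraic surface germ $(S,o)$, with $D$ effective and nonzero. Following~\cite{LMVV}, $W$ has \emph{no logarithmic poles outside} $D$ if every curve with coefficient $-1$ in $W$ lies in $\supp(D)$. Such a pair has a motivic and a topological zeta function, recalled in Section~\ref{sec:zeta}. We write $\Pmot_{(S,o)}(D,W)$ and $\Ptop_{(S,o)}(D,W)$ for their sets of poles. Our aim is a simple proof of the following result.

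\begin{theoremintro}[{\cite[Theorem 1]{LMVV}}]\label{thm:mot}
Consider a finite morphism $\rho\colon(S,o)\to(\ol S,\ol o)$ of normal surface germs, and $\QQ$-Weil divisors $\ol D,\ol W$ on $(\ol S,\ol o)$ such that $\ol D$ is effective and nonzero and $\ol W$ has no logarithmic poles outside $\ol D$. If $D=\rho^*\ol D$ and $W=\rho^*\ol W+\Ram_\rho$, where $\Ram_\rho$ is the ramification divisor, then
\[
\Pmot_{(\ol S,\ol o)}(\ol D,\ol W)\subset\Pmot_{(S,o)}(D,W).
\]
Moreover, the two motivic zeta functions have the same poles of order two.
\end{theoremintro}

The proof in~\cite{LMVV} has three ingredients. The first is a description of the poles by curves on a resolution. It is due to Rodrigues and Veys~\cite[Theorem 3.4]{RV03} for $W=0$, and is extended in~\cite{LMVV} to arbitrary $W$ and then to $\QQ$-resolutions, with the case of rupture components referred to~\cite{RV03}. The second is a version of Jung's construction, which lifts $\rho$ to a finite morphism at the price of quotient singularities. The third is a case analysis with Hurwitz's formula, showing that a curve above a rupture component again produces a pole.

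We keep the plan of describing poles by curves and comparing the curves, and we simplify each ingredient.
\begin{enumerate}
\item We do not ask the lift of $\rho$ to be finite. Both resolutions can then be smooth, and one Jacobian computation compares their numerical data. No $\QQ$-resolutions, orbifold intersection numbers or differents are needed.
\item The case analysis becomes one remark: a polynomial $f(z)$ of degree $d\geq1$ has at most one value $q$ with $f-q$ dividing $zf'(z)^2$, because the latter has degree $2d-1$.
\item The description of the poles is proved from the definition, for all $W$ and all types of curves at once. We expand the residue in linearly independent functions and read off three coefficients, each a sum of terms of one sign.
\end{enumerate}
No result of~\cite{LMVV} or~\cite{RV03} on poles is assumed. Apart from the definition of the zeta function, the proof uses only basic surface theory and the Hodge--Deligne polynomial.

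The inclusion in Theorem~\ref{thm:mot} can be strict, and it fails for topological zeta functions~\cite[Examples 3.2 and 4.1]{LMVV}. Neither happens for a quotient of the plane with $W=0$. For abelian groups this is~\cite[Theorem 2]{LMVV}. Our set-up, combined with the Koll\'ar--Shokurov connectedness theorem, gives it for all finite groups.

\begin{theoremintro}\label{thm:top}
Let $\rho\colon\CC^2\to\CC^2/G$ be the quotient by any finite group $G\subset\GL(2,\CC)$, and let $B_\rho$ be the $\QQ$-divisor with $\rho^*B_\rho=\Ram_\rho$. If $\ol D$ is a nonzero effective $\QQ$-divisor on $(\CC^2/G,[0])$ and $D=\rho^*\ol D$, then
\[
\Pmot_{(\CC^2/G,[0])}(\ol D,-B_\rho)=\Ptop_{(\CC^2/G,[0])}(\ol D,-B_\rho)=\Ptop_{(\CC^2,0)}(D,0)=\Pmot_{(\CC^2,0)}(D,0),
\]
and each pole has the same order in all four zeta functions.
\end{theoremintro}

The text is organized as follows. Section~\ref{sec:zeta} contains the definitions and states the description of the poles, Theorem~\ref{thm:residue}. Section~\ref{sec:finite} compares resolutions of source and target. Theorems~\ref{thm:mot} and~\ref{thm:top} are deduced in Sections~\ref{sec:mot} and~\ref{sec:top}. The proof of Theorem~\ref{thm:residue}, which depends only on Section~\ref{sec:zeta}, is given in Section~\ref{sec:residue}. Section~\ref{sec:top} plays no role in Theorem~\ref{thm:mot}.

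\section{Zeta functions on normal surfaces}\label{sec:zeta}

This section fixes the notation and singles out the curves that do not produce a pole. Germs are represented by small neighborhoods, so the components of a curve germ are its branches.

\subsection{Resolutions and numerical data}

\begin{setting}\label{setting}
We are given a normal surface germ $(S,o)$, a nonzero effective $\QQ$-Weil divisor $D$, a $\QQ$-Weil divisor $W$ with no logarithmic poles outside $D$, and a number $s_0\in\QQ$.
\end{setting}

A \emph{resolution} of $(D,W)$ is a proper birational morphism $\pi\colon X\to S$ from a smooth surface, which is an isomorphism over $S\setminus\{o\}$, such that $\pi^{-1}(o)$ is a curve and $\pi^{-1}(\supp(D)\cup\supp(W))$ has simple normal crossings. Let $E_i$, $i\in I=I_e\sqcup I_s$, be the components of this last divisor, where $I_e$ indexes the exceptional curves and $I_s$ the strict transforms. Each strict transform meets exactly one other $E_j$, in one point.

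The intersection form on the exceptional curves is negative definite. This defines the pullback $\pi^*$ of $\QQ$-Weil divisors~\cite{Mum61} and the exceptional divisor $K_\pi=K_X-\pi^*K_S$. The \emph{numerical data} $(N_i,\nu_i)$ are given by
\[
\pi^*D=\sum_{i\in I}N_iE_i,\qquad K_\pi+\pi^*W=\sum_{i\in I}(\nu_i-1)E_i.
\]
One has $N_i>0$ on the exceptional curves and on the strict transform of $D$. On the remaining components $N_i=0$ and $\nu_i\neq0$.

\subsection{The zeta functions and their poles}

Put $E_i^\circ=E_i\setminus\bigcup_{j\neq i}E_j$, and let $\LL$ be the class of the affine line in the Grothendieck ring $K_0(\Var_\CC)$. The two zeta functions of $(D,W)$ are
\begin{align*}
\Zmot(s)&=\LL^{-2}\sum_{i\in I_e}\frac{[E_i^\circ](\LL-1)}{\LL^{\nu_i+N_is}-1}
+\LL^{-2}\sum_{\{i,j\}\subset I}\frac{\#(E_i\cap E_j)\,(\LL-1)^2}{(\LL^{\nu_i+N_is}-1)(\LL^{\nu_j+N_js}-1)},\\
\Ztop(s)&=\sum_{i\in I_e}\frac{\chi(E_i^\circ)}{\nu_i+N_is}
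+\sum_{\{i,j\}\subset I}\frac{\#(E_i\cap E_j)}{(\nu_i+N_is)(\nu_j+N_js)}.
\end{align*}
They are unchanged by blowing up a point, hence independent of $\pi$.

Poles of $\Zmot$ are understood as in~\cite[Section 4]{RV03} and~\cite{LMVV}, which amounts to the following. For a sufficiently divisible integer $r>0$, let $\A$ be the ring obtained from $K_0(\Var_\CC)$ by adjoining $\LL^{\pm1/r}$ and inverting the nonzero integers and the elements $\LL^a-1$ with $0\neq a\in\frac1r\ZZ$. The substitution $\LL^{-s}=\LL^{-s_0}(1-\tau)$ turns $\Zmot$ into a Laurent series in $\A((\tau))$. The order of $s_0$ as a pole of $\Zmot$ is the order of the pole of this series at $\tau=0$.

\subsection{Candidates and their \texorpdfstring{$\alpha$}{alpha}-values}

We collect the numerical data at $s_0$ in one divisor,
\[
\Delta:=K_\pi+\pi^*(W+s_0D)=\sum_{i\in I}(a_i-1)E_i,\qquad a_i:=\nu_i+N_is_0.
\]
By negative definiteness, $\Delta$ is the only $\QQ$-divisor on $X$ such that
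\begin{equation}\label{eq:char}
\pi_*\Delta=W+s_0D\qquad\text{and}\qquad(\Delta-K_X)\cdot E_i=0\quad\text{for all }i\in I_e.
\end{equation}
For any irreducible curve $E\subset X$ put $a_E=1+\mult_E\Delta$, and call $E$ a \emph{candidate} if $a_E=0$. Thus the candidates are the $E_i$ with $N_i>0$ and $s_0=-\nu_i/N_i$. The \emph{$\alpha$-values} of a candidate $E$ are defined by
\[
(\Delta+E)|_E=\sum_{P\in E}(\alpha_P-1)P.
\]
That is, $\alpha_P=a_j$ if $E$ meets another component $E_j$ at $P$, and $\alpha_P=1$ at all other points. If $E$ is exceptional of genus $g$, then~\eqref{eq:char} and the adjunction formula give
\begin{equation}\label{eq:adj}
\sum_{P\in E}(\alpha_P-1)=(K_X+E)\cdot E=2g-2.
\end{equation}

\begin{defi}
A candidate is \emph{negligible} if it is exceptional and rational, none of its $\alpha$-values is $0$, and $\alpha_P\neq1$ for at most two points $P$.
\end{defi}

By~\eqref{eq:adj}, a negligible curve has a coordinate $z\colon E\cong\PP^1$ in which
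\begin{equation}\label{eq:normal}
\alpha_\infty=-\alpha_0<0\qquad\text{and}\qquad\alpha_P=1\quad\text{for }P\neq0,\infty.
\end{equation}

The next statement is a reformulation of~\cite[Proposition 1.8(1) and Theorem 7.1]{LMVV}. We prove it in Section~\ref{sec:residue}.

\begin{theorem}\label{thm:residue}
In Setting~\ref{setting}, fix any resolution of $(D,W)$.
\begin{enumerate}
\item The order of $s_0$ as a pole of $\Zmot$ is at most two. It equals two if and only if $\alpha_P=0$ for some point $P$ of some candidate.
\item The number $s_0$ is not a pole of $\Zmot$ if and only if every candidate is negligible.
\end{enumerate}
\end{theorem}

\section{Finite morphisms and smooth resolutions}\label{sec:finite}

We take the data of Theorem~\ref{thm:mot}, with $\rho^{-1}(\ol o)=\{o\}$, and fix $s_0\in\QQ$. If $\rho$ has ramification index $e$ along a curve $C$, then $1+\mult_CW=e(1+\mult_{\rho(C)}\ol W)$. So $(D,W)$ is also as in Setting~\ref{setting}. Bars refer to the target.

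\subsection{Numerical relations}

The first lemma is a standard argument of Zariski, compare~\cite[Lemma 2.45]{KM98}. We write $\Ram_\varphi$ for the divisor of the Jacobian determinant of a dominant map $\varphi$ of smooth surfaces.

\begin{lemma}\label{lem:diagram}
Let $X_0\to S$ be a resolution of $(D,W)$. There is a commutative diagram
\begin{equation}\label{eq:diagram}
\begin{tikzcd}
S\arrow[d,"\rho"] & X\arrow[l,"\pi"']\arrow[d,"\varphi"]\\
\ol S & \ol X\arrow[l,"\ol\pi"']
\end{tikzcd}
\end{equation}
where $\pi$ and $\ol\pi$ are resolutions of $(D,W)$ and $(\ol D,\ol W)$, the map $\pi$ factors through $X_0$, and the morphism $\varphi$ does not contract the strict transform of any curve of $X_0$.
\end{lemma}

\begin{proof}
Start with any $\ol\pi$. The rational map $\psi\colon X_0\dashrightarrow\ol X$ is defined outside a finite set, and it can contract only exceptional curves. If it contracts $E$, replace $\ol X$ by its blow-up at the point $\psi(E)$. By the chain rule, $\Ram_\psi$ decreases by the pullback of the new exceptional curve, and this pullback contains $E$. Since $\Ram_\psi$ stays effective, the process stops. Now blow up points of $X_0$ over $o$ until $\psi$ becomes a morphism.
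\end{proof}

The map $\varphi$ is proper and surjective, and $\varphi^{-1}(\ol\pi^{-1}(\ol o))=\pi^{-1}(o)$. Hence every irreducible curve $\ol E\subset\ol X$ is the image of an irreducible curve $E\subset X$, and $E$ is exceptional if and only if $\ol E$ is. For finite $\varphi$, the following relations are those of~\cite[Theorem 2.1]{LMVV}, see also~\cite[Section 2.42]{Kol13}.

\begin{prop}\label{prop:relations}
In diagram~\eqref{eq:diagram}, let $E\subset X$ be an irreducible curve whose image $\ol E=\varphi(E)$ is a curve. Then $E$ is a candidate if and only if $\ol E$ is one. In that case
\begin{equation}\label{eq:alpha}
\alpha_P=n_P\,\ol\alpha_{\varphi(P)}\qquad\text{for all }P\in E,
\end{equation}
where $n_P$ is the ramification index of $\varphi|_E\colon E\to\ol E$ at $P$.
\end{prop}

\begin{proof}
First, $\Delta=\varphi^*\ol\Delta+\Ram_\varphi$, because the right-hand side satisfies~\eqref{eq:char}. Indeed, it pushes forward to $\rho^*(\ol W+s_0\ol D)+\Ram_\rho=W+s_0D$. Moreover $K_X\sim\varphi^*K_{\ol X}+\Ram_\varphi$, so for $i\in I_e$ the projection formula gives
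\[
(\varphi^*\ol\Delta+\Ram_\varphi-K_X)\cdot E_i=(\ol\Delta-K_{\ol X})\cdot\varphi_*E_i=0.
\]

Let $P$ be a smooth point of $E$ whose image is a smooth point of $\ol E$. Choose coordinates $(x,y)$ at $P$ and $(\ol x,\ol y)$ at $\varphi(P)$ with $E=\{x=0\}$ and $\ol E=\{\ol x=0\}$. Viewing $\ol x,\ol y$ as functions of $x,y$, write $\ol x=x^eh$ with $e\geq1$ and $x\nmid h$. Then
\[
\frac{d\ol x}{\ol x}\wedge d\ol y=\theta\,\frac{dx}{x}\wedge dy,\qquad
\theta=e\,\partial_y\ol y+x\,\frac{\partial_xh\,\partial_y\ol y-\partial_yh\,\partial_x\ol y}{h}.
\]
So $\theta|_E=e\,\partial_y\ol y(0,y)$ is nonzero and has order $n_P-1$ at $P$. Taking divisors of the two forms gives $\Ram_\varphi-\varphi^*\ol E=\dv\theta-E$. Therefore, near $P$,
\[
\Delta+E=\varphi^*(\ol\Delta+\ol E)+\dv\theta.
\]
The coefficient of $E$ in this identity reads $a_E=e\,\ol a_{\ol E}$, which is the first claim. If $E$ and $\ol E$ are candidates, they are smooth, so $P$ is arbitrary. Restricting the identity to $E$ gives $\alpha_P-1=n_P(\ol\alpha_{\varphi(P)}-1)+n_P-1$.
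\end{proof}

\begin{remark}\label{rem:birational}
The proof uses normal crossings only through the smoothness of $E$ and $\ol E$. For $\rho=\mathrm{id}$ it shows that a smooth candidate and its strict transform under further blow-ups have the same $\alpha$-values.
\end{remark}

\subsection{Images of negligible curves}

The next result takes the place of~\cite[Theorem 2.3]{LMVV}. Its proof is a degree count of the kind familiar from the Mason--Stothers theorem.

\begin{prop}\label{prop:descent}
In Proposition~\ref{prop:relations}, if $E$ is negligible, then so is $\ol E$.
\end{prop}

\begin{proof}
Put $f=\varphi|_E$. The curve $\ol E$ is exceptional, it is rational by L\"uroth's theorem, and its $\alpha$-values are nonzero by~\eqref{eq:alpha}. Take a coordinate $z$ on $E$ as in~\eqref{eq:normal}, and a coordinate on $\ol E$ with $f(\infty)=\infty$. By~\eqref{eq:alpha}, all points of $f^{-1}(\infty)$ have negative $\alpha$-value. So $f^{-1}(\infty)=\{\infty\}$, and $f$ is a polynomial in $z$, say of degree $d\geq1$.

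Let $q\in\CC$ satisfy $\ol\alpha_q\neq1$. At a nonzero root $P$ of $f-q$ we have $n_P\ol\alpha_q=1$, so $n_P\geq2$, that is, $n_P\leq2(n_P-1)$. If $0$ is a root, we still have $n_0\leq2(n_0-1)+1$. Hence
\[
f(z)-q\quad\text{divides}\quad z\,f'(z)^2.
\]
A polynomial of degree $2d-1$ cannot have two coprime factors of degree $d$. So there is at most one such $q$, and $\ol E$ has at most two points with $\alpha$-value different from $1$.
\end{proof}

\section{Comparison of motivic poles}\label{sec:mot}

\begin{proof}[Proof of Theorem~\ref{thm:mot}]
Fix $s_0\in\QQ$, a resolution $X_0$ of $(D,W)$, and a diagram as in Lemma~\ref{lem:diagram}. We read off poles with Theorem~\ref{thm:residue}.

Suppose that $s_0$ is not a pole on the source. Every candidate $\ol E\subset\ol X$ is the image of a candidate $E\subset X$, by Proposition~\ref{prop:relations}. As $E$ is negligible, so is $\ol E$, by Proposition~\ref{prop:descent}. Hence $s_0$ is not a pole on the target. This proves the inclusion.

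If $s_0$ is a double pole on the target, then $0$ is an $\alpha$-value of some candidate $\ol E$. By~\eqref{eq:alpha} it is an $\alpha$-value of any curve $E$ mapping onto $\ol E$, so $s_0$ is a double pole on the source. Conversely, if $s_0$ is a double pole on the source, then $0$ is an $\alpha$-value of a candidate on $X_0$, and so of its strict transform $E\subset X$, by Remark~\ref{rem:birational}. Since $\varphi$ does not contract $E$, it is an $\alpha$-value of $\varphi(E)$ by~\eqref{eq:alpha}. Thus $s_0$ is a double pole on the target.
\end{proof}

\begin{remark}
The converse of Proposition~\ref{prop:descent} is false. In~\cite[Example 3.2]{LMVV}, a curve with $\alpha$-values $\frac13,2,-\frac16,-\frac16$ is a double cover of a negligible curve with $\alpha$-values $\frac16,1,-\frac16$. As the next section shows, the value larger than $1$ is responsible.
\end{remark}

\section{Topological poles for quotients of the plane}\label{sec:top}

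We now take the data of Theorem~\ref{thm:top}, so $W=0$ and $\ol W=-B_\rho$, and a diagram~\eqref{eq:diagram}. The coefficients of $B_\rho$ lie in $[0,1)$, so Setting~\ref{setting} applies on both sides. If $s_0\geq0$, then $\Delta$ is effective, so there are no candidates on $X$, hence none on $\ol X$, and $s_0$ is not a pole of any of the four functions. We therefore assume $s_0<0$.

\subsection{A bound for the \texorpdfstring{$\alpha$}{alpha}-values}

The following is a form of Loeser's inequality~\cite[Proposition II.3.1]{Loe88}. A version in higher dimension is proved by birational methods in~\cite{Est26}.

\begin{lemma}\label{lem:bound}
Every exceptional candidate on $X$ or $\ol X$ is rational, and its $\alpha$-values are at most $1$.
\end{lemma}

\begin{proof}
By L\"uroth's theorem and~\eqref{eq:alpha}, it suffices to treat $E\subset X$. Contract exceptional $(-1)$-curves other than $E$ as long as possible. The result $X'$ is an iterated blow-up of $\CC^2$, so its exceptional curves are smooth and rational, and those $F\neq E$ satisfy $K_{X'}\cdot F=-2-F^2\geq0$. By Remark~\ref{rem:birational} we may compute the $\alpha$-values on $X'$. There $\Delta+E=s_0\widehat D+B$, where $\widehat D$ is the strict transform of $D$ and $B$ is supported on the exceptional curves $F\neq E$. For each of them, \eqref{eq:char} gives
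\[
B\cdot F=K_{X'}\cdot F+E\cdot F-s_0\widehat D\cdot F\geq0.
\]
If $B_+$ is the positive part of $B$, then $B_+^2\geq B\cdot B_+\geq0$, so $B_+=0$ by negative definiteness. Hence $\Delta+E\leq0$, and we restrict to $E$.
\end{proof}

\subsection{Signs of the residues}

We use the Koll\'ar--Shokurov connectedness theorem~\cite[Theorem 5.48]{KM98}: \emph{let $\pi\colon X\to S$ be proper and birational, with $X$ smooth and $S$ normal, and let $\Gamma$ be a simple normal crossing $\QQ$-divisor with $\pi_*\Gamma$ effective and $-(K_X+\Gamma)$ $\pi$-nef. Then the union of the components of $\Gamma$ with coefficient at least $1$ is connected in a neighborhood of each fiber of $\pi$.}

The argument by signs below is that of Veys for plane curves~\cite{Veys95}. The connectedness theorem replaces the ordered resolution trees used there and in~\cite{LMVV}. See~\cite{NX16} for an earlier use of the minimal model program in the study of poles.

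\begin{prop}\label{prop:top}
For each of the pairs $(D,0)$ and $(\ol D,-B_\rho)$, the number $s_0$ has the same order as a pole of $\Ztop$ and of $\Zmot$.
\end{prop}

\begin{proof}
We treat both pairs together and omit the bars. The coefficient of $(s-s_0)^{-2}$ in $\Ztop$ is the sum of $\#(E_i\cap E_j)/N_iN_j$ over pairs of candidates. It is nonzero exactly when some $\alpha$-value is $0$, in agreement with Theorem~\ref{thm:residue}(1).

Assume that no $\alpha$-value is $0$. The residue of $\Ztop$ is then $\sum_{a_i=0}R_i/N_i$. Here $R_i=1/a_j$ if $E_i$ is a strict transform meeting $E_j$, and
\[
R_i=2+\sum_{P\in E_i}\Big(\frac1{\alpha_P}-1\Big)
\]
if $E_i$ is exceptional. For negligible $E_i$ we get $R_i=0$ from~\eqref{eq:normal}.

We claim that for any other candidate, $R_i>0$ if all its $\alpha$-values are positive, and $R_i<0$ if not. This is clear for a strict transform. For an exceptional curve, let $b_1,\dots,b_k$ list the numbers $1-\alpha_P$ at the $k\geq3$ points with $\alpha_P\neq1$. They are positive by Lemma~\ref{lem:bound}, their sum is $2$ by~\eqref{eq:adj}, and $R_i=2+\sum_jb_j/(1-b_j)$. If all $b_j<1$, then $R_i>0$. If, say, $b_1>1$, put $b=b_2+\dots+b_k=2-b_1<1$. Then $2+b_1/(1-b_1)=-b/(1-b)$, so
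\[
R_i=\sum_{j\geq2}b_j\Big(\frac1{1-b_j}-\frac1{1-b}\Big)<0.
\]
This proves the claim.

By~\eqref{eq:char}, the connectedness theorem applies to $\Gamma=-\Delta$, as $-W-s_0D$ is effective. So $\bigcup_{a_i\leq0}E_i$ is connected. If some $R_i>0$, then $E_i$ meets only components with $a_j>0$, and hence it is the only candidate. Otherwise all $R_i\leq0$. In both cases the residue vanishes if and only if all candidates are negligible, in agreement with Theorem~\ref{thm:residue}(2).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:top}}

By Theorem~\ref{thm:mot} and Proposition~\ref{prop:top}, it remains to show that if $s_0$ is not a motivic pole on the target, then it is not one on the source. Take a candidate on $X_0$, with strict transform $E\subset X$. Its image $\ol E=\varphi(E)$ is a candidate, hence negligible. Choose a coordinate on $\ol E$ as in~\eqref{eq:normal}. For $P\in E$ lying over $\CC^*$, relation~\eqref{eq:alpha} and Lemma~\ref{lem:bound} give $n_P=\alpha_P\leq1$. So $E\to\ol E$ is unramified over $\CC^*$, and hence has the form $z\mapsto z^d$. By~\eqref{eq:alpha}, $E$ is negligible. By Remark~\ref{rem:birational}, all candidates on $X_0$ are thus negligible, and Theorem~\ref{thm:residue} concludes the proof.\qed

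\section{The residue computation}\label{sec:residue}

It remains to prove Theorem~\ref{thm:residue}. The idea of testing the residue on Hodge polynomials comes from~\cite{RV03}. Recall that the Hodge--Deligne polynomial is a ring homomorphism $K_0(\Var_\CC)\to\ZZ[u,v]$ sending $\LL$ to $uv$ and a smooth projective curve of genus $g$ to $uv-g(u+v)+1$. It extends to a homomorphism $H\colon\A\to\QQ(u^{1/r},v^{1/r})$. In particular $\A\neq0$, so $\QQ\subset\A$.

\begin{proof}[Proof of Theorem~\ref{thm:residue}]
(1) Our substitution turns $\LL^{\nu_i+N_is}-1$ into $\LL^{a_i}(1-\tau)^{-N_i}-1$. This is a unit of $\A[[\tau]]$ if $a_i\neq0$, and equals $N_i\tau+O(\tau^2)$ if $a_i=0$. So the pole has order at most two, and the coefficient of $\tau^{-2}$ is the unit $\LL^{-2}(\LL-1)^2$ times the sum of $\#(E_i\cap E_j)/N_iN_j$ over pairs of candidates. This is nonzero exactly when two candidates meet, that is, when some $\alpha$-value is $0$.

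(2) If some $\alpha$-value is $0$, both conditions fail, by (1). So assume that none is. The coefficient of $\tau^{-1}$ is then $\LL^{-2}(\LL-1)^2\R$, where
\[
\R=\sum_{a_i=0}\frac{\R_i}{N_i},\qquad
\R_i=\frac{[E_i^\circ]}{\LL-1}+\sum_{P\in E_i\setminus E_i^\circ}\frac1{\LL^{\alpha_P}-1},
\]
and the term with $[E_i^\circ]$ is omitted for $i\in I_s$. Up to a unit, $\R$ is the residue that appears in~\cite[Proposition 1.8]{LMVV}. We must decide when $\R=0$. For $\alpha\neq0$ put
\[
c(\alpha):=\frac1{\LL^\alpha-1}+\frac12=\frac12\cdot\frac{\LL^\alpha+1}{\LL^\alpha-1},\qquad\text{so that}\qquad c(-\alpha)=-c(\alpha).
\]
Writing $[E_i^\circ]=([E_i]-[\PP^1])+(\LL+1)-\#(E_i\setminus E_i^\circ)$, we get
\begin{equation}\label{eq:Ri}
\R_i=\begin{cases}
\dfrac{[E_i]-[\PP^1]}{\LL-1}+2c(1)+\displaystyle\sum_{P\in E_i}\big(c(\alpha_P)-c(1)\big)&\text{if }i\in I_e,\\[3ex]
c(\alpha_P)-\dfrac12,\quad\text{where }\{P\}=E_i\setminus E_i^\circ,&\text{if }i\in I_s.
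\end{cases}
\end{equation}
If $E_i$ is negligible, then $\R_i=c(\alpha_0)+c(\alpha_\infty)=0$ by~\eqref{eq:normal}. This proves one implication.

Conversely, assume $\R=0$. By~\eqref{eq:Ri}, $H(\R)$ is a $\QQ$-linear combination of the functions
\[
1,\qquad\frac{u+v}{uv-1},\qquad H(c(\alpha))\quad(0<\alpha\in\tfrac1r\ZZ).
\]
These are linearly independent. Indeed, the second is the only one that is not a function of $w=(uv)^{1/r}$. In a relation among the others, the term with the largest $\alpha$ would be the only one with a pole where $w$ is a primitive $(r\alpha)$-th root of unity. So every coefficient of $H(\R)$ vanishes. We look at three of them.

The coefficient of $1$ is $-\frac12\sum1/N_i$, summed over the candidates with $i\in I_s$. Hence all candidates are exceptional.

The coefficient of $(u+v)/(uv-1)$ is $-\sum_{a_i=0}g_i/N_i$, where $g_i$ is the genus of $E_i$. Hence all candidates are rational.

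The coefficient of $H(c(1))$ is now
\[
\sum_{a_i=0}\frac{2-k_i-m_i}{N_i},\qquad k_i=\#\{P\in E_i\mid\alpha_P\neq1\},\quad m_i=\#\{P\in E_i\mid\alpha_P=-1\}.
\]
By~\eqref{eq:adj} we have $\sum_{P\in E_i}(1-\alpha_P)=2$. So $k_i\geq1$, and $k_i=1$ forces $m_i=1$. Thus no term of the sum is positive, and all of them must vanish. In particular $k_i\leq2$ for every candidate, so every candidate is negligible.
\end{proof}

\end{document}
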